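# Rayleigh monotonicity fails for random walks on growing domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo, Huang and Sidoravicius conjectured that if simple random walk on a growing graph of bounded degree is transient, then so is the walk on every larger growing graph of bounded degree. We disprove this for growing finite subsets of $\mathbb Z^d$, for every $d\ge3$. The number of added sites can tend to infinity arbitrarily slowly. The counterexample comes from iterated homogenization of periodically driven Markov chains. We also prove a zero–one law for all growing graphs, deduce the universality conjecture of the same authors, and show that monotonicity of expected occupation times up to time $T$ holds within a factor $O(\log^2T)$.

## 1. Introduction

A *growing graph* is a deterministic sequence $G_0\subseteq G_1\subseteq\cdots$ of connected simple graphs, each with at least one edge, whose union is locally finite. The walk on it starts at $Y_0=o\in G_0$, and $Y_{t+1}$ is a uniformly chosen neighbour of $Y_t$ in $G_t$. Subsets of $\mathbb Z^d$ are regarded as induced subgraphs.

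The walk is *recurrent* if it almost surely visits every vertex of the union infinitely often, and *transient* if it almost surely visits every vertex finitely often. It suffices to check either property at $o$. Indeed, every finite path in the union is eventually present, and is then followed from its first vertex with probability bounded below, so the conditional Borel–Cantelli lemma applies.

Dembo, Huang and Sidoravicius [DHS] posed three conjectures.

- **Universality** (Conjecture 1.2). Let $d\ge3$, and let $R$ be positive, nondecreasing and unbounded. Suppose that the growing domain $D_t\subset\mathbb Z^d$ lies between the balls of radii $R(t)$ and $CR(t)$ about the origin. Then the walk is transient if $\int_0^\infty R(t)^{-d}dt<\infty$, and recurrent otherwise.
- **Monotonicity** (Conjecture 1.8). If $G_t\subseteq G_t'$ are growing graphs of uniformly bounded degree and the walk on $(G_t)$ is transient, then the walk on $(G'_t)$ is transient.
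- **Recurrent limit** (Conjecture 1.10). If $\bigcup_tG_t$ is a recurrent graph of bounded degree, then the walk on $(G_t)$ is recurrent.

The monotonicity conjecture is the analogue of Rayleigh's principle. It was proposed in [DHS] as the general statement behind the other two.

### Previous results

Li and Park [LP] recently proved the recurrent limit conjecture. They also proved that transience of $G_0$ implies transience of the walk on $(G_t)$. This is the monotonicity conjecture in the case where the smaller sequence is constant in time. Their theorems allow general increasing conductances and settle conjectures of Amir, Benjamini, Gurel-Gurevich and Kozma [ABGK]. Moumeni [M] gave another proof for positive conductances on locally finite graphs. Earlier transience criteria used isoperimetry [DHMP, H]. Monotonicity was known to fail if the degree of the origin may tend to infinity [DHS, Remark 1.9].

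The transient half of the universality conjecture is [DHS, Theorem 1.4(a)]. The recurrent half was known for dilates of a regular star-shaped domain under a separation of scales [DHS, Theorem 1.4(b)], and for lazy walks on boxes that stay fixed for longer than their mixing times [M]. Criteria for an infinite *expected* number of returns appear in [H, KKS].

To my knowledge, the monotonicity and universality conjectures have both remained open.

### New results

**Theorem 1 (monotonicity is false).** *Let $d\ge3$, and let $\omega:\mathbb N_0\to[0,\infty)$ tend to infinity. There are nondecreasing sequences of finite connected sets $0\in D_t\subseteq D_t'\subset\mathbb Z^d$, both with union $\mathbb Z^d$, such that*
$$|D_t'\setminus D_t|\le\omega(t)\quad\text{for all }t,$$
*the walk from $0$ on $(D_t)$ is transient, and the walk from $0$ on $(D_t')$ is recurrent.*

The range of dimensions is optimal, since all growing subgraphs of $\mathbb Z^2$ are recurrent [LP].

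The second theorem describes what does hold in general. Put
$$\Lambda_T=\sum_{t=0}^T\frac{\mathbb P(Y_t=o)}{\deg_{G_t}(o)}.$$

**Theorem 2.** *The following hold for every growing graph.*

**(a)** *For $0\le s<T$,*
$$\mathbb P(Y_t\ne o\text{ for all }s<t\le T)\le2\sqrt{\Lambda_s/\Lambda_T}.$$
*Consequently the walk is recurrent if $\sum_t\mathbb P(Y_t=o)=\infty$, and transient otherwise.*

**(b)** $\Lambda_T\ge\frac12\sum_{t=0}^T|E(G_t)|^{-1}$.

**(c)** *If $(G'_t)$ is a growing graph with $G_t\subseteq G'_t$ for all $t$, and $\Lambda'_T$ is the corresponding sum, then*
$$\Lambda_T'\le\big(2+6\lceil\log_2(T+1)\rceil\big)^2\Lambda_T.$$

**Corollary 3.** *The universality conjecture is true.*

*Proof.* We have $|E(D_t)|\le C'R(t)^d$. If the integral diverges, (b) and (a) give recurrence. If it converges, transience is [DHS, Theorem 1.4(a)]. ∎

By Theorems 1 and 2(a), the factor in (c) cannot be replaced by a constant. We do not determine its optimal order.

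### Method and credits

The starting point is an idea from Piatnitski and Zhizhina's work on homogenization of non-autonomous convolution operators [PZ, §3.3]. For a time-dependent jump generator, one averages against the stationary solution of the time-dependent adjoint equation. This solution gives the solvability condition for the corrector, and hence determines the effective coefficients.

We apply this idea to a finite network whose vertices have time-periodic speeds. The effective coefficient is an occupation rate $v$. A Wheatstone bridge shows that raising a conductance can raise $v$ slightly. Homogenization shows that a whole network, run fast, acts as a single vertex of speed $v$. Substituting networks into bridges then makes the gain arbitrarily large (Section 2). Finally, we realize the network in $\mathbb Z^d$ by growing rooms joined by narrow doors (Sections 3 and 4).

The iteration is a form of reiterated homogenization [BLP]. The slow-driving expansion (4) is of a type familiar in thermodynamics [SC], and Lemma 9 is a narrow-escape limit [HS]. We prove the versions we need. The proof of Theorem 2, in Section 5, is independent of Theorem 1 and builds on the accumulated current of Li and Park.

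Throughout, $\langle\cdot,\cdot\rangle$ is the inner product for counting measure, $\mathbf 1_x$ is the indicator of $x$, and products and quotients of functions are pointwise.

## 2. Periodically driven networks

### 2.1. The occupation rate and its corrector

A *network* $(V,c)$ is a finite connected graph with at least two vertices and with positive conductances on its edges. Write
$$\Delta_cu(x)=\sum_yc(x,y)(u(y)-u(x)).$$
A *speed* is a Borel function $a_t(x)$ on $\mathbb R\times V$ that is $1$-periodic in $t$, bounded, and bounded below by a positive constant.

Let $Z$ be the chain that jumps from $x$ to $y$ at rate $a_t(x)c(x,y)$. Its generator is $a_t\Delta_c$, and its law solves the adjoint equation
$$\dot p_t=\Delta_c(a_tp_t).\tag{1}$$
Let $P_{s,t}$ denote its transition matrices. All entries of $P_{0,1}$ are positive, so (1) has a unique $1$-periodic solution consisting of probability vectors. We call it the *periodic law* and denote it by $p$.

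Integrating (1) over a period shows that $\int_0^1a_tp_t\,dt$ is harmonic, hence constant. Thus the *occupation rate*
$$v(c,a)=\int_0^1a_t(x)p_t(x)\,dt>0$$
does not depend on $x$. The pairs $(c,\lambda a)$ and $(\lambda c,a)$ define the same chain, so
$$v(c,\lambda a)=\lambda\,v(\lambda c,a)\qquad(\lambda>0).\tag{2}$$

On a fixed graph, $v$ is continuous in $(c,a)$ when speeds carry the $L^1[0,1]$ topology. Indeed, Gronwall's inequality gives uniform convergence of $P_{0,t}$ on $[0,1]$. Uniqueness of the invariant law of $P_{0,1}$ then gives uniform convergence of the periodic laws.

**Lemma 4.** *Fix $o\in V$ and write $v=v(c,a)$. There is a Lipschitz, $1$-periodic function $t\mapsto\chi_t\in\mathbb R^V$ such that, for almost every $t$,*
$$\dot\chi_t+a_t\Delta_c\chi_t=v-a_t(o)\mathbf 1_o.\tag{3}$$
*Moreover, for any starting point,*
$$\frac1T\int_0^Ta_t(o)\mathbf 1_{\{Z_t=o\}}\,dt\longrightarrow v\quad\text{in probability as }T\to\infty.$$

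*Proof.* Put $g_t=a_t(o)\mathbf 1_o-v$. For any $\chi_1$, the function
$$\chi_t=P_{t,1}\chi_1+\int_t^1P_{t,s}g_s\,ds$$
solves (3) on $[0,1]$. It extends periodically if $(I-P_{0,1})\chi_1=\int_0^1P_{0,s}g_s\,ds$. This equation is solvable exactly when its right side is orthogonal to $p_0$. That condition reads $\int_0^1\langle p_s,g_s\rangle ds=0$, which is the definition of $v$.

By Dynkin's formula, $\chi_T(Z_T)-\chi_0(Z_0)+\int_0^Tg_t(Z_t)dt$ is a martingale. Its increments over intervals of length at most one are bounded, so its variance is $O(T)$. Since $\chi$ is bounded, the last assertion follows. ∎

### 2.2. A fast network acts as a single vertex

Let $(V,c)$ be a network with speed $a$ and a marked vertex $o$. Let $(W,b)$ be another network, with speed $\alpha$. For $\varepsilon>0$, define conductances $\hat c_\varepsilon$ on $W\times V$ as follows:

- $(x,z)$ and $(x,z')$ are joined with conductance $c(z,z')/\varepsilon$;
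- $(x,o)$ and $(y,o)$ are joined with conductance $b(x,y)$.

There are no other edges. For $0\le t<1$ put
$$\tau_x(t)=\frac1\varepsilon\int_0^t\alpha_s(x)\,ds,\qquad \hat a^\varepsilon_t(x,z)=\alpha_t(x)\,a_{\tau_x(t)}(z),$$
and extend $\hat a^\varepsilon$ periodically. Note that this speed does not depend on $b$ or $c$.

**Lemma 5.** *As $\varepsilon\to0$, $\ v(\hat c_\varepsilon,\hat a^\varepsilon)\to v\big(b,\,v(c,a)\alpha\big)$.*

*Proof.* Write $v=v(c,a)$. Let $\hat p$ be the periodic law on $W\times V$, and set
$$m_t(x)=\sum_z\hat p_t(x,z),\qquad F_t(x)=\hat a^\varepsilon_t(x,o)\,\hat p_t(x,o).$$
The function $F$ is bounded uniformly in $\varepsilon$. On $[0,1]$, equation (1) reads
$$\partial_t\hat p_t(x,\cdot)=\frac{\alpha_t(x)}\varepsilon\Delta_c\big(a_{\tau_x(t)}\hat p_t(x,\cdot)\big)+(\Delta_bF_t)(x)\,\mathbf 1_o.$$
Summing over $V$ gives $\dot m_t=\Delta_bF_t$, so $m$ is Lipschitz uniformly in $\varepsilon$.

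Next we test the equation against the corrector of Lemma 4. The map $\tau_x$ is bi-Lipschitz, so the chain rule holds almost everywhere. By (3),
$$\frac d{dt}\Big[\varepsilon\big\langle\hat p_t(x,\cdot),\chi_{\tau_x(t)}\big\rangle\Big]
=v\,\alpha_t(x)m_t(x)-F_t(x)+\varepsilon(\Delta_bF_t)(x)\,\chi_{\tau_x(t)}(o).$$
Therefore, uniformly for $t\in[0,1]$,
$$\int_0^tF_s\,ds=\int_0^tv\,\alpha_sm_s\,ds+O(\varepsilon).$$

Every uniform subsequential limit of $m$ thus solves $\dot m=\Delta_b(v\alpha m)$, consists of probability vectors, and satisfies $m_0=m_1$. It is the periodic law of $(b,v\alpha)$. By the Arzelà–Ascoli theorem, $m$ converges uniformly to this law. Hence
$$v(\hat c_\varepsilon,\hat a^\varepsilon)=\int_0^1F_t(x)\,dt\longrightarrow v(b,v\alpha).\qquad∎$$

### 2.3. A Wheatstone bridge

**Lemma 6.** *Let $W$ be the cycle with vertices $1,2,3,4$ in this order. For every $\lambda>0$ there are conductances $b\le b'$ and a speed $\alpha$ on $W$ such that $v(\lambda b',\alpha)>v(b,\alpha)$.*

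*Proof.* **Step 1: an expansion.** Let $\nu_t$ be a smooth, $1$-periodic, strictly positive probability vector on $W$, and take $\alpha_t=1/\nu_t$. For fixed conductances $b$, let $\phi_t$ be the solution of
$$\Delta_b\phi_t=\dot\nu_t,\qquad\langle\nu_t,\phi_t\rangle=0.$$
We claim that, as $\varepsilon\to0$,
$$v(b/\varepsilon,\alpha)=1+\varepsilon^2I(b)+O(\varepsilon^3),\qquad I(b):=\int_0^1\langle\nu_t,\phi_t^2\rangle\,dt.\tag{4}$$

Let $p$ be the periodic law of $(b/\varepsilon,\alpha)$, and put $f=p/\nu$. Then $\varepsilon\dot p=\Delta_bf$. Let $\Gamma$ be the inverse of $-\Delta_b$ on vectors of sum zero. We have
$$\frac\varepsilon2\frac d{dt}\langle p_t-p_0,\Gamma(p_t-p_0)\rangle=-\langle f_t,p_t-p_0\rangle.$$
Integrate over a period. Since $\int_0^1f_t\,dt$ is the constant $v(b/\varepsilon,\alpha)$ and $\langle\nu_t,f_t\rangle=1$, we get
$$v(b/\varepsilon,\alpha)=\int_0^1\langle f_t,p_t\rangle\,dt=1+\int_0^1\langle\nu_t,(f_t-1)^2\rangle\,dt.\tag{5}$$

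Write $f=1+\varepsilon(\phi+e)$. Then $e$ is periodic, $\langle\nu_t,e_t\rangle=0$, and
$$\varepsilon\,\partial_t(\nu e)=\Delta_be-\varepsilon\,\partial_t(\nu\phi).$$
Pairing with $e$ and integrating over a period gives
$$\int_0^1\langle e,-\Delta_be\rangle\,dt=-\frac\varepsilon2\int_0^1\langle\dot\nu,e^2\rangle\,dt-\varepsilon\int_0^1\langle e,\partial_t(\nu\phi)\rangle\,dt.$$
Let $\|e\|$ be the norm in $L^2([0,1]\times W)$. Since $\min e_t\le0\le\max e_t$ and $W$ is connected, the left side is at least $C^{-1}\|e\|^2$. The right side is at most $C\varepsilon(\|e\|^2+\|e\|)$. Hence $\|e\|=O(\varepsilon)$, and (5) gives (4).

**Step 2: unbalancing the bridge.** For $0<\eta<1/4$ choose
$$\nu_t(1)=\eta(2+\sin2\pi t),\qquad\nu_t(3)=\eta(2-\sin2\pi t),\qquad\nu_t(2)=\nu_t(4)=\tfrac12-2\eta.$$
Let $\psi_b$ solve $\Delta_b\psi_b=\mathbf 1_1-\mathbf 1_3$. Then
$$\phi_t=2\pi\eta\cos(2\pi t)\big(\psi_b-\langle\nu_t,\psi_b\rangle\big),$$
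so
$$\lim_{\eta\to0}\eta^{-2}I(b)=\frac{\pi^2}2\big(\psi_b(2)-\psi_b(4)\big)^2.$$

Let $b_0\equiv1$, and obtain $b_1$ from $b_0$ by doubling the conductance of the edge $\{1,2\}$. For $b_0$ the limit is zero, by symmetry. For $\lambda b_1$ it is positive, because in that network
$$\psi(2)=\frac{2\psi(1)+\psi(3)}3,\qquad\psi(4)=\frac{\psi(1)+\psi(3)}2,\qquad\psi(1)\ne\psi(3).$$
Fix $\eta$ so small that $I(\lambda b_1)>I(b_0)$. By (4), the conductances $b=b_0/\varepsilon$ and $b'=b_1/\varepsilon$ have the required property for small $\varepsilon$. ∎

### 2.4. Amplification

The gain in Lemma 6 may be tiny. What matters is that some gain is available for every $\lambda$.

**Proposition 7.** *The ratio $v(c',a)/v(c,a)$ is unbounded over finite connected bipartite graphs, conductances $c\le c'$ on their edges, and speeds $a$.*

*Proof.* Suppose that the supremum $K\ge1$ is finite. Take $b,b',\alpha$ from Lemma 6 with $\lambda=K$. Using (2), define the continuous function
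$$\Psi(\lambda)=\frac{v(b',\lambda\alpha)}{v(b,\alpha)}=\lambda\,\frac{v(\lambda b',\alpha)}{v(b,\alpha)}.$$
Then $\Psi(K)>K$. Choose a bipartite example $(V,c,c',a)$ whose ratio $\lambda=v(c',a)/v(c,a)$ is so close to $K$ that $\Psi(\lambda)>K$.

Apply the construction of §2.2 twice, with the same marked vertex, inner speed $a$, and outer speed $\alpha/v(c,a)$. Use the conductances $(c,b)$ the first time and $(c',b')$ the second time. This gives conductances $\hat c_\varepsilon\le\hat c'_\varepsilon$ on one graph, with one speed $\hat a^\varepsilon$. The graph is connected. It is bipartite, being a subgraph of the Cartesian product of two bipartite graphs. By Lemma 5,
$$\frac{v(\hat c'_\varepsilon,\hat a^\varepsilon)}{v(\hat c_\varepsilon,\hat a^\varepsilon)}\longrightarrow\frac{v(b',\lambda\alpha)}{v(b,\alpha)}=\Psi(\lambda)>K,$$
a contradiction. ∎

We now trade periodic speeds for increasing volumes. Fix constants $\gamma,\gamma_0>0$, which will be specified in Section 3. Given a network $(V,c)$, a vertex $o$, and $w:V\to(0,\infty)$, the *$(c,w)$-chain* jumps from $x$ to $y$ at rate $\gamma c(x,y)/w(x)$ and is killed at rate $\gamma_0/w(o)$ while at $o$. Its subprobability law solves
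$$\dot\rho=\gamma\,\Delta_c(\rho/w)-\gamma_0\frac{\rho(o)}{w(o)}\mathbf 1_o.\tag{6}$$

**Corollary 8.** *For every $\delta\in(0,1)$ there exist*

- *a finite connected bipartite graph $V$ and a vertex $o\in V$,*
- *positive integer conductances $c\le c'$ on its edges,*
- *positive integer functions $w_1\le\dots\le w_J$ on $V$, and durations $s_1,\dots,s_J>0$,*

*with the following property. Start at $o$ and run the $(c,w_j)$-chain for time $s_j$, successively for $j=1,\dots,J$. The survival probability exceeds $1-\delta$. With $c'$ in place of $c$, it is less than $\delta$.*

*Proof.* By Proposition 7, choose $c\le c'$, $a$ and $S>0$ with
$$e^{-Sv(c,a)}>1-\delta,\qquad e^{-Sv(c',a)}<\delta.$$
By continuity we may assume that $c,c'$ are rational and that $a$ is a step function with rational values.

Fix $o$. Start the chain of $(c,a)$ at $o$, kill it at rate $\kappa a_t(o)$ while it is at $o$, and run it until time $S/\kappa$. By Lemma 4 its survival probability satisfies
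$$\mathbb E\exp\Big(-\kappa\int_0^{S/\kappa}a_t(o)\mathbf 1_{\{Z_t=o\}}dt\Big)\longrightarrow e^{-Sv(c,a)}\qquad(\kappa\to0).$$
The same holds for $c'$. Take $\kappa=\gamma_0/(\gamma M)$, where the integer $M$ makes $Mc$ and $Mc'$ integral and is so large that both required inequalities hold.

Split $[0,S/\kappa]$ into finitely many intervals, with $a_t$ equal to a fixed vector $a^{(j)}$ on the $j$th. Choose integers $L_j$ successively so that the functions $w_j=L_j/a^{(j)}$ are integer-valued and nondecreasing in $j$. On the $j$th interval, multiply all rates by $\gamma M/L_j$ and divide the duration by the same number. This leaves the survival probabilities unchanged. The resulting chains are the $(Mc,w_j)$-chain and the $(Mc',w_j)$-chain. ∎

## 3. Rooms and doors

Fix $d\ge3$.

### 3.1. Two lattice constants

Let $H(z)$ be the probability that simple random walk on $\mathbb Z^d$ started at $z$ ever visits $0$, with $H(0)=1$. Then $H(z)\to0$ as $|z|\to\infty$. Put
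$$\gamma_0=\sum_{z\sim0}(1-H(z))>0.$$
Suppose $u$ is harmonic off $0$, vanishes at $0$, and tends to $A$ at infinity. By the maximum principle $u=A(1-H)$, so
$$\sum_{z\sim0}u(z)=\gamma_0A.\tag{7}$$

Let $\mathbb K=\{z\in\mathbb Z^d:z_d\ne0\}\cup\{0\}$. This graph consists of two half-spaces joined through one site. Let $H_{\mathbb K}(z)$ be the probability that the walk on $\mathbb K$ started at $z$ visits $0$.

The walk on $\{z_d\ge1\}$ is obtained by folding the walk on $\mathbb Z^d$ in the plane $z_d=1/2$ and deleting the steps that stay in place. Hence $H_{\mathbb K}(z)\le H(z)+H(z-e_d)$ for $z_d\ge1$. So $H_{\mathbb K}$ tends to zero at infinity, and by the maximum principle
$$\gamma:=\tfrac12\big(1-H_{\mathbb K}(e_d)\big)>0.$$

Suppose $u$ is harmonic on $\mathbb K$, and tends at infinity to $A$ in the upper half-space and to $B$ in the lower one. By the maximum principle, $u=A-\frac{A-B}2H_{\mathbb K}$ on $\{z_d\ge0\}$ and $u=B+\frac{A-B}2H_{\mathbb K}$ on $\{z_d\le0\}$. Thus
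$$u(e_d)-u(0)=u(0)-u(-e_d)=\gamma(A-B).\tag{8}$$

From now on, $\gamma$ and $\gamma_0$ in (6) have these values.

### 3.2. The domains

Let $(V,c)$ be a bipartite network with integer conductances and parts $V_+\ni o$ and $V_-$. Let $w$ be a positive integer function on $V$. Put $k=|V|$, and choose a bijection $i:V\to\{0,\dots,k-1\}$ with $i(o)=0$. Write $[n]=\{1,\dots,n\}$ and $I_x=2i(x)n+[n]$. Define the *rooms*
$$\begin{aligned}U_x&=I_x\times[2kn]\times[n]^{d-3}\times[w(x)n]&&(x\in V_+),\\U_y&=[2kn]\times I_y\times[n]^{d-3}\times\big(-[w(y)n]\big)&&(y\in V_-).\end{aligned}$$
Distinct rooms are disjoint and nonadjacent. With $N_n=4dkn^d$, we have $2d|U_x|=w(x)N_n$ for all $x\in V$.

For an edge $xy$ with $x\in V_+$, the rooms $U_x$ and $U_y$ face each other across the wall $I_x\times I_y\times[n]^{d-3}\times\{0\}$. Choose $c(x,y)$ sites of this wall, called *doors*. We require that their distances from each other and from the rim of the wall tend to infinity with $n$.

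Let $\Omega_n(c,w)$ be the union of all rooms and doors. It is connected. Mark the site $z_n=(\lfloor n/2\rfloor,\dots,\lfloor n/2\rfloor)$ in the cube $Q_n=[n]^d\subset U_o$.

Given $c\le c'$, we choose the doors independently of $w$, and we choose the doors for $c$ among those for $c'$. Then each room increases with $w$, and $\Omega_n(c',w)$ is obtained from $\Omega_n(c,w)$ by adding $\sum_e(c'(e)-c(e))$ sites. This number does not depend on $n$.

**Lemma 9.** *Fix $c$ and $w$. Let $\mu_0^n$ be subprobability measures on $\Omega_n(c,w)\setminus\{z_n\}$ such that*
$$\|\mu_0^n\|_\infty=O(1/N_n),\qquad\mu_0^n(U_x)\to\rho_0(x)\quad(x\in V).$$
*Let $\mu_t^n$ be the law after $t$ steps of simple random walk on $\Omega_n(c,w)$, started from $\mu_0^n$ and killed on hitting $z_n$. Then $\sup_t\|\mu^n_t\|_\infty=O(1/N_n)$, and for every $s\ge0$,*
$$\mu^n_{\lfloor sN_n\rfloor}(U_x)\longrightarrow\rho_s(x),$$
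*where $\rho$ solves (6) with initial value $\rho_0$.*

*Proof.* Let $\deg$ and $\Delta$ denote the degree and the unit-conductance Laplacian in $\Omega_n(c,w)$. Put $f_t=\mu_t^n/\deg$. Then $f_t(z_n)=0$. At every other site, $f_{t+1}$ is the average of $f_t$ over the neighbours. Hence $\|f_t\|_\infty$ is nonincreasing, which proves the first claim.

Off $z_n$ we have $\mu^n_{t+1}-\mu^n_t=\Delta f_t$. Summing over $U_x\setminus\{z_n\}$ gives
$$\mu^n_{t+1}(U_x)-\mu^n_t(U_x)=\Phi_x(f_t),\tag{9}$$
where
$$\Phi_x(u)=\sum_{\substack{z\in U_x,\ \zeta\text{ a door}\\\zeta\sim z}}\big(u(\zeta)-u(z)\big)-\mathbf 1_{\{x=o\}}\sum_{z\sim z_n}u(z).$$
The number of terms is bounded in $n$, so the increments in (9) are $O(1/N_n)$. Every subsequence therefore has a further subsequence along which the functions $r\mapsto\mu^n_{\lfloor rN_n\rfloor}(U_x)$ converge locally uniformly to continuous functions $\rho_r(x)$. It suffices to show that each such limit satisfies the integral form of (6).

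Fix $s$. Put $T=\lfloor sN_n\rfloor$ and $u_n=\sum_{t<T}f_t$. Then
$$0\le u_n\le C,\qquad u_n(z_n)=0,\qquad\Delta u_n=\mu_T^n-\mu_0^n=O(1/N_n)\ \text{ off }z_n.$$
In particular,
$$\sum_{\text{edges }zz'}(u_n(z)-u_n(z'))^2=\langle u_n,\mu_0^n-\mu_T^n\rangle\le C.\tag{10}$$

Let $\bar u_n(x)$ be the average of $u_n$ over $U_x$. We have $\sum_{z\in U_x}\deg(z)u_n(z)=\sum_{t<T}\mu^n_t(U_x)$, and all but a fraction $O(1/n)$ of the sites of $U_x$ have degree $2d$. Therefore
$$\bar u_n(x)\longrightarrow A(x):=\frac1{w(x)}\int_0^s\rho_r(x)\,dr.$$

Put $q=2d/(d-2)$. The Sobolev–Poincaré inequality on a lattice box $U$ states that
$$\Big(\sum_{z\in U}|u(z)-\bar u|^q\Big)^{2/q}\le C\sum_{\text{edges }zz'\text{ of }U}(u(z)-u(z'))^2,$$
where $\bar u$ is the average of $u$ on $U$, and $C$ depends only on $d$ and a bound on the ratios of the side lengths. It follows from the classical scale-invariant inequality by multilinear interpolation. Together with (10), it gives
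$$\sum_{z\in U_x}|u_n(z)-\bar u_n(x)|^q\le C.\tag{11}$$

Consider a door between $U_x$ and $U_y$, with $x\in V_+$, and translate it to the origin. On any fixed finite set, the translated domain agrees with $\mathbb K$ for large $n$. Along a further subsequence, the translates of $u_n$ converge pointwise to a harmonic function $u$ on $\mathbb K$. By (11) and Fatou's lemma, $u-A(x)$ is in $\ell^q$ on the upper half-space, and $u-A(y)$ is in $\ell^q$ on the lower one. So $u$ tends to $A(x)$ and $A(y)$ at the two ends. By (8), the contribution of this door to $\Phi_x(u_n)$ tends to $\gamma(A(y)-A(x))$. Its contribution to $\Phi_y(u_n)$ tends to $\gamma(A(x)-A(y))$.

The same argument centred at $z_n$, with (7) in place of (8), gives $\sum_{z\sim z_n}u_n(z)\to\gamma_0A(o)$. Summing (9) over $t<T$ and passing to the limit, we obtain
$$\rho_s-\rho_0=\gamma\,\Delta_cA-\gamma_0A(o)\mathbf 1_o.$$
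This is the integral form of (6). ∎

## 4. Proof of Theorem 1

We construct the domains in epochs $T_{r-1}\le t<T_r$, for $r\ge1$, starting from $T_0=0$. Let $Y$ and $Y'$ be the walks on $(D_t)$ and $(D'_t)$.

**Construction of epoch $r$.** Suppose the earlier epochs have been fixed. Take the data of Corollary 8 for $\delta=\delta_r=2^{-r}$. Let $n$ be a large integer, to be chosen last. Translate all sets of §3.2 by $-z_n$, so that the marked site is the origin. The epoch consists of the following phases.

- An *opening phase* of $\ell_n=\lfloor\delta n^2/16\rfloor$ steps, with $D_t=D_t'=Q_n$.
- For $j=1,\dots,J$, a phase of $\lfloor s_jN_n\rfloor$ steps, with $D_t=\Omega_n(c,w_j)$ and $D_t'=\Omega_n(c',w_j)$.

For large $n$, the cube $Q_n$ contains all earlier domains and $[-r,r]^d\cap\mathbb Z^d$. Also, for large $n$, we have $\omega(t)\ge\sum_e(c'(e)-c(e))$ whenever $t\ge\ell_n$. All the geometric assertions of the theorem then hold. In the estimates below, $r$ is fixed and $n\to\infty$.

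**The opening phase.** The following applies to either walk, and we write it for $Y$. At time $T_{r-1}$ the walk is within distance $T_{r-1}$ of the origin. Let $\mathcal G$ be the event that it stays within Euclidean distance $n/4$ of $Y_{T_{r-1}}$ throughout the opening phase.

For large $n$, until it leaves this ball the walk moves as simple random walk on $\mathbb Z^d$. Doob's inequality and the standard bound on transition probabilities in $\mathbb Z^d$ give
$$\mathbb P(\mathcal G^c)\le\frac{16\ell_n}{n^2}\le\delta,\qquad\sup_z\mathbb P(\mathcal G,\ Y_{T_{r-1}+\ell_n}=z)\le C\ell_n^{-d/2}=O(1/N_n).$$
The same comparison gives
$$\mathbb P\big(\mathcal G,\ Y\text{ visits }0\text{ during }[T_{r-1},T_{r-1}+\ell_n]\big)\le\mathbb E\,H(Y_{T_{r-1}}).\tag{12}$$

Let $\mathcal G_0=\mathcal G\cap\{Y_{T_{r-1}+\ell_n}\ne0\}$. Then $\mathbb P(\mathcal G_0)\ge1-\delta-o(1)$. Given $\mathcal G_0$, the law at the end of the opening phase is supported in $U_o\setminus\{0\}$ and has supremum $O(1/N_n)$.

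**The remaining phases.** Apply Lemma 9 successively to the $J$ phases. Enlarging the rooms between phases changes neither their masses nor the supremum of the law, so the conclusion for one phase supplies the hypotheses for the next. Given $\mathcal G_0$, the probability of avoiding $0$ for the rest of the epoch therefore converges to the corresponding survival probability in Corollary 8.

For $Y'$, it follows that for large $n$,
$$\mathbb P\big(Y'_t\ne0\text{ for all }T_{r-1}<t\le T_r\big)\le3\delta_r.\tag{13}$$

For $Y$, let $\mathcal B_r$ be the event that $\mathcal G_0$ occurs and that $Y$ avoids $0$ during $[T_{r-1}+\ell_n,T_r]$. Then
$$\mathbb P(\mathcal B_r^c)\le2\delta_r+o(1),\qquad\sup_z\mathbb P(\mathcal B_r,\ Y_{T_r}=z)=O(1/N_n).$$
Since $H$ tends to zero at infinity, the second bound gives $\mathbb E[H(Y_{T_r});\mathcal B_r]\to0$. So for large $n$,
$$\mathbb P(\mathcal B_r^c)\le3\delta_r,\qquad\mathbb E\,H(Y_{T_r})\le3\delta_r.\tag{14}$$
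Fix an $n$ that satisfies all these requirements. This completes epoch $r$.

**Conclusion.** By (13) and the Borel–Cantelli lemma, $Y'$ almost surely visits $0$ in all but finitely many epochs. So $Y'$ is recurrent. By (12) and (14), for $r\ge2$,
$$\mathbb P\big(Y\text{ visits }0\text{ during }[T_{r-1},T_r]\big)\le3\delta_r+3\delta_{r-1}.$$
This is summable, so $Y$ is transient. ∎

## 5. Proof of Theorem 2

Let $\deg_t$ and $\Delta_t$ be the degree and the unit-conductance Laplacian of $G_t$, both set to zero outside $G_t$. Orient all edges once and for all. Define $\nabla_tg(xy)=g(x)-g(y)$ if $xy\in E(G_t)$, and $\nabla_tg(xy)=0$ otherwise.

For a sequence $g=(g_0,\dots,g_T)$ of finitely supported functions, define a seminorm $\mathcal N$ and a linear operator $\mathcal A$ by
$$\mathcal N(g)^2=\Big\|\sum_{t=0}^T\nabla_tg_t\Big\|_2^2+\sum_{t=0}^T\ \sum_{xy\in E(G_t)}\big(g_t(x)+g_t(y)\big)^2,$$
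$$(\mathcal Ag)_t=\deg_t\cdot\,g_t-\sum_{r<t}\Delta_rg_r.$$
Because the graphs increase, $\langle\nabla_rg_r,\nabla_tg_t\rangle=-\langle\Delta_rg_r,g_t\rangle$ for $r<t$. Expanding the first square and using $(A-B)^2+(A+B)^2=2A^2+2B^2$, we obtain
$$\mathcal N(g)^2=2\sum_{t=0}^T\langle g_t,(\mathcal Ag)_t\rangle.\tag{15}$$
This expansion of the accumulated current $\sum_t\nabla_tg_t$ is due to Li and Park [LP, §2.2], for the density of a stopped walk. Here we keep the second term of $\mathcal N$ and apply the identity to signed sequences.

Let $\mu_t$ be the law of $Y_t$. Put $f_t=\mu_t/\deg_t$ on $G_t$, and $f_t=0$ elsewhere. Since $\mu_{t+1}-\mu_t=\Delta_tf_t$, we have
$$(\mathcal Af)_t=\mathbf 1_o,\qquad\mathcal N(f)^2=2\Lambda_T.\tag{16}$$

**Proof of (a).** Define
$$\nu_t(x)=\mathbb P\big(Y_t=x,\ Y_r\ne o\text{ for all }s<r\le t\big).$$
Let $h_t=\nu_t/\deg_t$, and let $m_t$ be the total mass of $\nu_t$. We must bound $m:=m_T$. Mass is removed only at $o$, so
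$$\nu_{t+1}-\nu_t=\Delta_th_t-(m_t-m_{t+1})\mathbf 1_o.$$
Hence $(\mathcal Ah)_t=m_t\mathbf 1_o$.

For $t\le s$ we have $h_t=f_t$ and $m_t=1$. For $s<t\le T$ we have $h_t(o)=0$ and $m_t\ge m$. So (15) gives $\mathcal N(h)^2=2\Lambda_s$, and also
$$\mathcal N(h-mf)^2=2\sum_{t=0}^T(m_t-m)\big(h_t(o)-mf_t(o)\big)\le2(1-m)^2\Lambda_s,$$
because the terms with $t>s$ are nonpositive. By the triangle inequality,
$$m\sqrt{2\Lambda_T}=\mathcal N(mf)\le\mathcal N(h)+\mathcal N(h-mf)\le2\sqrt{2\Lambda_s}.$$
This is the stated bound.

The degrees $\deg_t(o)$ are bounded. If $\sum_t\mathbb P(Y_t=o)=\infty$, then $\Lambda_T\to\infty$, so almost surely the walk visits $o$ after every time $s$. If the sum is finite, the Borel–Cantelli lemma gives transience.

**Proof of (b).** We have $\sum_{xy\in E(G_t)}(f_t(x)+f_t(y))=1$. By Cauchy–Schwarz, the second term of $\mathcal N(f)^2$ is at least $\sum_{t\le T}|E(G_t)|^{-1}$. Now use (16).

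**Proof of (c).** Primes refer to $(G'_t)$. Put $q_t=\langle f_t,\mu_t\rangle$. Since $f_t\ge0$, the second term of $\mathcal N(f)^2$ is at least $\sum_{t\le T}q_t$. Thus
$$\sum_{t\le T}q_t\le2\Lambda_T.\tag{17}$$
The transition operator of $G_t$ is a contraction of $\ell^2(\deg_t)$, and the degrees increase, so $q_t$ is nonincreasing. By Cauchy–Schwarz, $\langle f_t,\mu_s\rangle\le\sqrt{q_tq_s}\le q_s$ for $t\ge s$.

For an integer interval $I\subseteq[0,T]$ with first point $s$, put $J_I=\sum_{t\in I}\nabla_tf_t$. Applying (15) with time started at $s$ gives
$$\|J_I\|_2^2\le2\sum_{t\in I}\langle f_t,\mu_s\rangle\le2|I|q_s.$$
Partition $\{0,\dots,T\}$ into consecutive intervals of length $L$, the last possibly shorter. For the first interval, the middle expression is at most $2\Lambda_T$. For every other interval, $|I|q_s$ is at most the sum of $q_t$ over the preceding interval. By (17),
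$$\sum_I\|J_I\|_2^2\le6\Lambda_T.\tag{18}$$
The same estimates hold with primes.

Now pair the identity $(\mathcal Af)_t=\mathbf 1_o$ with $f'_t$ and sum over $t$. Since $G_r\subseteq G'_t$ for $r<t$,
$$\Lambda'_T=\sum_{t\le T}\langle f'_t,\mu_t\rangle+\sum_{r<t\le T}\langle\nabla_rf_r,\nabla'_tf'_t\rangle.$$
As $\deg_t\le\deg'_t$, the first sum is at most $\sum_t\sqrt{q_tq'_t}\le2\sqrt{\Lambda_T\Lambda'_T}$.

For the second sum we use the Rademacher–Menshov decomposition. Put $k=\lceil\log_2(T+1)\rceil$. For each pair $r<t\le T$ there is a unique dyadic interval $I\subseteq[0,2^k)$ whose left half $I^-$ contains $r$ and whose right half $I^+$ contains $t$. Intersecting the halves with $[0,T]$, we can write the second sum as
$$\sum_{j=1}^k\ \sum_{|I|=2^j}\langle J_{I^-},J'_{I^+}\rangle.$$
By Cauchy–Schwarz and (18), each value of $j$ contributes at most $6\sqrt{\Lambda_T\Lambda'_T}$. Hence $\Lambda_T'\le(2+6k)\sqrt{\Lambda_T\Lambda_T'}$, which proves (c). ∎
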